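\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

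\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Analytic torsion on manifolds with edges by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazzeo and Vertman on the existence and metric independence of analytic torsion on an odd-dimensional space with a simple edge. No heat kernel is constructed. We magnify the metric at a point of the edge, show that the resolvent depends smoothly on the magnification parameter, and apply Taylor's formula. Existence is proved for the Friedrichs, relative and absolute extensions of the Hodge Laplacian. Metric independence holds for the last two with no spectral assumption. For the Friedrichs extension it holds when $d+\delta$ is essentially self-adjoint, a hypothesis used tacitly in the original proof. A three-dimensional example shows that the statement is false if this hypothesis is omitted.
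\end{abstract}

\maketitle

\section{Introduction}

Ray and Singer \cite{RS} defined the analytic torsion of a closed manifold from the spectra of its Hodge Laplacians. They showed that in odd dimensions it does not depend on the metric, once harmonic forms are accounted for. This supported their conjecture, later proved by Cheeger \cite{Ch1} and M\"uller \cite{Mu}, that it equals the Reidemeister torsion.

On a singular space even this first step is delicate. The singular set may create a pole of the zeta function at the origin, and it may contribute to the variation of the torsion. The spectral geometry of such spaces goes back to Cheeger \cite{Ch2}, and torsion for isolated cones to Dar \cite{Dar}. For edges, existence and metric independence are the subject of the main theorem of Mazzeo and Vertman \cite[Theorem 1.1]{MV}. Our purpose is to prove that theorem by elementary means, and to make one necessary correction to its statement.

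Let $M$ be the interior of a compact manifold whose boundary $Y$ is the total space of a fibration $\phi:Y\to B$ with closed fibre $F$. Collapsing the fibres gives a \emph{simple edge space} with edge $B$. Write $m,b,f$ for the dimensions of $M,B,F$, fix a collar $[0,1)_x\times Y$, and let $y$ and $z$ be local coordinates on $B$ and $F$. An \emph{edge metric} is a Riemannian metric on $M$ whose matrix in the coframe $dx,\,dy,\,x\,dz$ is smooth and positive definite up to $x=0$. Following \cite{MV}, we distinguish three classes of edge metrics $g$.
\begin{itemize}
\item $g$ is \emph{asymptotically admissible} if $|g-g_0|_{g_0}\to0$ as $x\to 0$ for a rigid metric
\[
g_0=dx^2+\phi^*\ha+x^2\kappa .
\]
Here $\ha$ is a metric on $B$, and $\kappa$ is a symmetric tensor on $Y$ restricting to metrics $\kappa_y$ on the fibres, whose Hodge Laplacians have spectra independent of $y$.
\item $g$ is \emph{strongly asymptotically admissible} if moreover $|g-g_0|_{g_0}=O(x^{b+1})$.
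\item $g$ is \emph{even} if it extends to a smooth tensor on $(-1,1)\times Y$ invariant under $x\mapsto -x$.
\end{itemize}
Rigid metrics are even. The collar is arbitrary and plays the part of the special coordinates of \cite{MV}. The Riemannian submersion condition imposed there will not be needed.

Let $\Delta$ be the Friedrichs, relative or absolute extension of the Hodge Laplacian, see \S\ref{ext}, and let $\Delta_k$ be its part of degree $k$. Negative powers of $\Delta$ are taken to vanish on its kernel. Put
\[
\zeta_k(s)=\Tr\Delta_k^{-s},\qquad \zeta_{\AT}(s)=\frac12\sum_k(-1)^kk\,\zeta_k(s),\qquad \log T(M,g)=\zeta_{\AT}'(0).
\]
With the conventions of \cite[\S5]{MV}, the Ray--Singer metric is the norm
\[
\|\cdot\|^{RS}_g=T(M,g)\,\|\cdot\|_{L^2}\quad\text{on}\quad\bigotimes\nolimits_k(\det\ker\Delta_k)^{(-1)^{k+1}}.
\]
In the relative and absolute cases $\ker\Delta$ is identified with the cohomology of $d_{\min}$ or $d_{\max}$, which is the same for all edge metrics. If $D=d+\delta$ is essentially self-adjoint, the three extensions coincide.

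\begin{thm}\label{main}
Let $M$ be a compact simple edge space of odd dimension.
\begin{itemize}
\item[a)] For the Friedrichs extension and any asymptotically admissible metric, each $\zeta_k$ continues meromorphically to $\mathbb C$ and is holomorphic at $0$. Thus the analytic torsion and the Ray--Singer metric are defined. For the relative and absolute extensions this holds for any edge metric.
\item[b)] Let $g,g'$ be edge metrics such that either
\begin{itemize}
\item[i)] $|g-g'|_g=O(x^{b+1})$, or
\item[ii)] $b$ is odd, and each of $g,g'$ differs from an even edge metric by $O(x^{b+1})$.
\end{itemize}
Then $\|\cdot\|^{RS}_g=\|\cdot\|^{RS}_{g'}$ for the relative and for the absolute extension. The same holds for the Friedrichs extension if $D$ is essentially self-adjoint for $g$ and for $g'$.
\end{itemize}
\end{thm}

Case i) contains all deformations through strongly asymptotically admissible metrics with fixed $g_0$. Case ii) contains all deformations through even or strongly asymptotically admissible metrics, with $g_0$ allowed to vary. So Theorem \ref{main} contains \cite[Theorem 1.1]{MV}, except that invariance is asserted there for the Friedrichs extension with no condition on $D$. In that generality the assertion is false.

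\begin{thm}\label{counter}
On $S^2\times S^1$, with edge $\{p\}\times S^1$, there is a smooth family of metrics, all equal near the edge to one rigid product metric, along which the Ray--Singer metric of the Friedrichs extension is not constant.
\end{thm}

The discrepancy arises in \cite[\S5]{MV}, where the variational computation of \cite{RS} is invoked. That computation commutes $d$ with the heat operator. For the Friedrichs extension this is legitimate exactly when $D$ is essentially self-adjoint (Remark \ref{commute}), so our hypothesis is the one that the original argument uses. It is satisfied, for instance, on Witt spaces with suitably scaled fibres \cite{ALMP}.

The proof in \cite{MV} constructs the heat kernel on a blown-up space. It uses the elliptic edge calculus to describe domains, Bessel functions to solve the model problem, a triple space to compose kernels, and an even subcalculus to track parity. These methods were developed further by Albin and Gell-Redman \cite{AG} and by Albin, Rochon and Sher \cite{ARS}. The latter paper and that of Hartmann and Vertman \cite{HV} contain Cheeger--M\"uller theorems for certain edges. A second route to trace expansions is due to Br\"uning and Seeley \cite{BS3}, and was extended under a spectral gap condition by Hartmann, Lesch and Vertman \cite{HLV}. It builds the resolvent from those of Bessel operators.

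We construct neither the heat kernel nor the resolvent, and accordingly obtain no pointwise description of them. Theorem \ref{main} follows from two statements about traces. Let $P$ be the orthogonal projection onto $\ker\Delta$. A \emph{weight} is a degree-preserving endomorphism $\alpha$ of $\Lambda^*T^*M$ whose matrix in the coframe $dx,dy,x\,dz$ is smooth up to $x=0$. Even weights are defined like even metrics, see \S\ref{resc}.

\begin{thm}\label{zeta}
Let $m$ be odd, let $g$ and $\Delta$ be as in Theorem \ref{main} a), and let $\alpha$ be a weight. Then $\zeta(s,\alpha)=\Tr(\alpha\Delta^{-s})$ continues meromorphically to $\mathbb C$ and is holomorphic at $0$. If $\alpha=O(x^{b+1})$, or if $b$ is odd and $g,\alpha$ are even, then
\[
\zeta(0,\alpha)=-\Tr(\alpha P).
\]
In the relative and absolute cases, if $g$ and $\alpha$ depend smoothly on $\mu\in[0,1]$, these assertions hold for $\zeta$ as a function with values in $C([0,1])$.
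\end{thm}

\begin{thm}\label{var}
Let $g_\mu$, $0\le\mu\le1$, be a smooth family of edge metrics, and define weights $\alpha_\mu$ by $\frac{d}{d\mu}\langle v,v'\rangle_\mu=\langle\alpha_\mu v,v'\rangle_\mu$. For the relative or absolute extension and $\re s\gg0$,
\[
\zeta_{\AT}(s)\Big|_{\mu=0}^{\mu=1}=-\frac s2\int_0^1\Str(\alpha_\mu\Delta_\mu^{-s})\,d\mu ,
\]
where $\Str$ is the trace with the sign $(-1)^k$ in degree $k$.
\end{thm}

The idea behind Theorem \ref{zeta} is simple. Magnify $g$ by the factor $1/r$ at a point of the edge. The resulting metrics depend smoothly on $r$ through $r=0$, and hence so do their resolvents. The obstruction to the formula for $\zeta(0,\alpha)$ is then the coefficient of $r^b$ in the Taylor series of a single function. For even data, $r\mapsto-r$ is induced by a reflection of the edge variables, so this function is even.

Several ingredients are borrowed. Localization by finite propagation speed is the method of Cheeger, Gromov and Taylor \cite{CGT}. Expanding in a dilation parameter of either sign is a known technique on smooth manifolds, see for example \cite{CHT}. The reflection is the one behind the even subcalculus of \cite{MV}. The double Mellin integral in \S\ref{edgepart} is an elementary case of the singular asymptotics lemma \cite{BS1}. Apart from the first properties of Hilbert complexes, however, the proofs assume only standard operator theory and elliptic theory on smooth manifolds.

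The models and the magnified metrics are introduced in \S\ref{models}, and \S\ref{depend} proves smooth dependence on the metric. Theorem \ref{zeta} is proved in \S\ref{traces}, which ends with the case of non-integer powers of $x$ in the metric. Theorems \ref{var} and \ref{main} are proved in \S\ref{anomaly}, and Theorem \ref{counter} in the Appendix.

\section{Edge metrics and their product models}\label{models}

We recall the three extensions, estimate their eigenvalues on a compact product model, and transplant the magnified metrics to that model. Throughout, $\chi$ is a smooth function on $\R$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

\subsection{Three extensions of the Laplacian}\label{ext}
Let $N$ be any Riemannian manifold. The subscript $\min$ denotes the $L^2$ closure of an operator from $C_c^\infty$, and $\max$ its distributional extension. Let $\calD$ be one of the spaces
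\[
\calD_{\Fr}=\dom D_{\min},\qquad \calD_{\rel}=\dom d_{\min}\cap\dom\delta_{\max},\qquad \calD_{\abs}=\dom d_{\max}\cap\dom\delta_{\min},
\]
with the graph norm of $D$. The corresponding Laplacian $\Delta$ is the operator of the closed form $\|Dv\|^2=\|dv\|^2+\|\delta v\|^2$ on $\calD$, and it preserves degrees. In the relative and absolute cases we write $d$ for $d_{\min}$ or $d_{\max}$. This is a closed operator with $d^2=0$, and $D=d+d^*$ is self-adjoint on $\calD$ \cite{BL}. The space $\calD_{\Fr}$ lies in the other two, with equality exactly when $D$ is essentially self-adjoint.

Multiplication by a bounded Lipschitz function preserves all minimal and maximal domains, and hence $\calD$. Suppose that $N$ and $N'$ share an open set $\calU$, and that the function is Lipschitz with support in $\calU$ on both. Then it maps the domains of $N$ to those of $N'$ as well.

We call $\Delta$ \emph{summable} if the inclusion $\calD\to L^2$ lies in a Schatten class $\calS_p$ with $p<\infty$. Equivalently, the spectrum is discrete and its counting function grows at most polynomially.

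\subsection{The product model}
On the product of a Riemannian manifold $\Sigma$ with a flat torus $\T^b$, with coordinates $u$, we have $D=D_\Sigma+D_\T$.

\begin{lemma}\label{prod}
For each of the three extensions, $\|Dv\|^2=\|D_\Sigma v\|^2+\|\nabla_uv\|^2$ for $v\in\calD$.
\end{lemma}

\begin{proof}
Translations are isometries, so it suffices to consider one Fourier mode $e^{i\xi\cdot u}$. There $d_\T$ and $\delta_\T$ are bounded, and $D_\T$ is a self-adjoint bundle map with square $|\xi|^2$ which anticommutes with $d_\Sigma$ and $\delta_\Sigma$. Hence $D_\T$ preserves the minimal and maximal domains in this mode. Since $D_\Sigma=D-D_\T$ is symmetric on this part of $\calD$, we get $\langle D_\Sigma v,D_\T v\rangle=-\langle D_\T v,D_\Sigma v\rangle$, and the cross terms cancel.
\end{proof}

Write a form on the cone $dx^2+x^2\kappa$ as $x^\nu a_1+dx\wedge x^\nu a_2$, where $a_1,a_2$ are $x$-dependent forms on $F$ and $\nu$ is the degree operator. Then
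\[
d(a_1,a_2)=\big(x^{-1}d_Fa_1,\ \del_xa_1+x^{-1}\nu a_1-x^{-1}d_Fa_2\big).
\]
Adding the formal adjoint for the measure $x^fdx$ gives the familiar formula
\begin{equation}\label{cone}
D=\gamma\Big(\del_x+\frac f{2x}+\frac Qx\Big),\qquad
\gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Q=\begin{pmatrix}\nu-\frac f2&-D_F\\-D_F&\frac f2-\nu\end{pmatrix}.
\end{equation}
The operator $Q$ is elliptic and self-adjoint on $F$. The Hodge decomposition splits it into finite blocks, one for each harmonic form and one for each pair $\omega,d_F\omega$ with $\omega$ a coexact eigenform. So its spectrum is determined by those of the Hodge Laplacians of $F$.

Given $\ell\ge2$, let $\rho$ be a smooth positive function on $(0,4\ell)$, equal to $x$ for $x\le\ell$ and to $4\ell-x$ for $x\ge3\ell$. Our model space is
\[
X=\Sigma\times\T^b,\qquad \Sigma=(0,4\ell)\times F,\qquad \T^b=(\R/4\ell\Z)^b .
\]
A \emph{product metric} on $X$ is one of the form $dx^2+\rho^2\kappa+\ha$, where $\kappa$ is a metric on $F$ and $\ha$ is constant.

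\begin{lemma}\label{weyl}
For a product metric on $X$, all three Laplacians are summable.
\end{lemma}

\begin{proof}
By Lemma \ref{prod} and the min-max principle, it suffices to show that the inclusion $\dom D_{\Sigma,\max}\to L^2$ is in a Schatten class. After multiplication by a cutoff supported away from the two ends, this follows from G\aa rding's inequality and Weyl's law.

At an end we use the integral operators of \cite{BS2}. Let $v$ be supported in $x\le1$, and expand $x^{f/2}v$ and $x^{f/2}\gamma^{-1}D_\Sigma v$ in eigenvectors of $Q$. The components $v_q,h_q\in L^2(0,1)$ for the eigenvalue $q$ satisfy $v_q'+qv_q/x=h_q$. Since $x^{-q}\notin L^2(0,1)$ for $q\ge\frac12$, and $v_q(1)=0$, we have
\[
v_q(x)=\int_0^x(t/x)^qh_q(t)\,dt\quad(q\ge\tfrac12),\qquad
v_q(x)=-\int_x^1(t/x)^qh_q(t)\,dt\quad(q<\tfrac12).
\]
These operators have squared Hilbert--Schmidt norms $(2+4q)^{-1}$ and $(2-4q)^{-1}$. By Weyl's law for $Q$, their direct sum is in $\calS_p$ for large $p$.
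\end{proof}

\subsection{The magnified metrics}\label{resc}
Trivialize $Y$ over a coordinate ball $O\subset\R^b$. In the coframe $dx,dy,x\,dz$, an edge metric $g$ becomes a smooth family $\bg(x,y)$ of metrics on the bundle $\R\oplus\R^b\oplus TF$ over $F$. A weight likewise becomes a family $\ba(x,y)$. Extend both smoothly to $x<0$. If $g$ is asymptotically admissible, then $\bg(0,y)=1\oplus\ha_y\oplus\kappa_y$.

Let $J$ be $-1$ on $\R^b$ and $+1$ on $\R\oplus TF$. The map $x\mapsto-x$ acts on the coframe by $-J$, and an overall sign has no effect on metrics or weights. So $g$ is even precisely when the extension can be chosen with
\begin{equation}\label{even}
\bg(-x,y)=J^*\bg(x,y).
\end{equation}
We call $\alpha$ even if the same holds for $\ba$. For even data we always use these extensions.

Choose a smooth odd map $\eta:\T^b\to\R^b$ with $\eta(u)=u$ for $|u|\le\ell$. For $w$ in a compact set $\calW\subset O$ and small $r$ \emph{of either sign}, define a metric and a weight on $X$ by their matrices in the coframe $dx,du,\rho\,dz$:
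\begin{equation}\label{G}
G_{r,w}=\bg\big(r\rho(x),\,w+r\eta(u)\big),\qquad \alpha_{r,w}=\ba\big(r\rho(x),\,w+r\eta(u)\big).
\end{equation}
They have the following properties.
\begin{itemize}
\item[(G1)] The matrices \eqref{G} are smooth in all variables, up to both ends of $X$. Each $G_{r,w}$ is quasi-isometric to a product metric. If $g$ is asymptotically admissible, $G_{0,w}$ is a product metric.
\item[(G2)] For $r>0$, the map $(x,u,z)\mapsto(rx,w+ru,z)$ is an isometry from $\calU=\{x<\ell,\ |u|<\ell\}$ in $(X,G_{r,w})$ onto an open subset of $(M,r^{-2}g)$. It carries $\alpha_{r,w}$ to $\alpha$.
\item[(G3)] If $g$ and $\alpha$ are even, then by \eqref{even} the reflection $u\mapsto-u$ carries $(G_{r,w},\alpha_{r,w})$ to $(G_{-r,w},\alpha_{-r,w})$.
\end{itemize}
Once $r$ is small, the lengths of $dx$ and $du$ are bounded independently of $\ell$. We fix $\ell$ so large that $\calK=\{x\le1,\ |u|\le1\}$ has distance greater than $1$ from the complement of $\calU$, in both spaces of (G2).

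\section{Dependence on the metric}\label{depend}

Fix an even real function $\Phi$ with $\Phi(0)=1$ and $\widehat\Phi\in C_c^\infty(-1,1)$. In place of the heat trace we use
\[
\Theta_g(\tau,\alpha)=\Tr\big(\alpha\,\Phi(\tau\sqrt\Delta)\big),\qquad\tau>0,
\]
which is defined when $\Delta$ is summable and $\alpha$ is bounded. It obeys the scaling rule
\begin{equation}\label{scale}
\Theta_g(r\tau,\alpha)=\Theta_{r^{-2}g}(\tau,\alpha).
\end{equation}
We show that it depends locally and smoothly on the metric.

\subsection{Locality}
The following is finite propagation speed, proved with Gaffney's exponential weights \cite{Ga}.

\begin{lemma}\label{local}
Let $N$ and $N'$ share an open set $\calU$, and use the same kind of extension on both. Suppose that both Laplacians are summable, and that $\calK\subset\calU$ has distance greater than $\tau$ from the complement of $\calU$ in both. If $\alpha$ is a bounded endomorphism vanishing outside $\calK$, then $\Theta(\tau,\alpha)$ is the same for $N$ and $N'$.
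\end{lemma}

\begin{proof}
Enlarge $\calK$ slightly to make it open, and choose $\tau'>\tau$ smaller than both distances. Put $h=\min(\dist(\cdot,\calK),\tau')$, which on $\calU$ is the same function for $N$ and $N'$. For a form $v\in C_c^\infty(\calK)$ and $\lambda>0$ let
\[
v_t=\cos(t\sqrt\Delta)v,\qquad E(t)=\int_Ne^{2\lambda h}\big(|\dot v_t|^2+|Dv_t|^2\big).
\]
Since $e^{2\lambda h}\dot v_t\in\calD$, we have $\dot E=-2\re\langle Dv_t,[D,e^{2\lambda h}]\dot v_t\rangle$. Thus $|\dot E|\le2\lambda E$, and $E(t)\le e^{2\lambda|t|}\|Dv\|^2$. Letting $\lambda\to\infty$ shows that $\dot v_t$, and so $v_t$, vanishes where $h>|t|$.

A cutoff depending only on $h$ transfers forms between the domains of $N$ and $N'$, as in \S\ref{ext}. Applying it to $v_t$ and to test forms, we see that $v_t$ also solves the wave equation of $N'$ for $|t|\le\tau$. By uniqueness the two solutions agree. Hence
\[
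\Phi(\tau\sqrt\Delta)v=\frac1{2\pi}\int\widehat\Phi(t)\,v_{\tau t}\,dt
\]
is the same on both manifolds. By density this holds for all $v\in L^2(\calK)$, and the traces agree.
\end{proof}

\subsection{The relative and absolute extensions}
Quasi-isometric metrics have the same $L^2$ forms, and their inner products are related by a bounded invertible bundle map $A$. The operators $d_{\min}$ and $d_{\max}$ do not change at all. This observation is commonly used to compare eigenvalues \cite{Do,BL}. It also gives smoothness.

\begin{lemma}\label{hilbert}
Suppose that the relative or absolute Laplacian of $(N,g)$ is summable. Then so is that of every quasi-isometric metric. Let $g_\sigma$ be a family of such metrics, with inner products $\langle A_\sigma\cdot,\cdot\rangle_g$ and $A_\sigma$ smooth in operator norm. Then $P_\sigma$, $\Delta_\sigma^{-1}$ and $(1+\Delta_\sigma)^{-1}$ are smooth in $\sigma$ with values in some $\calS_p$.
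\end{lemma}

\begin{proof}
The spaces $\calB=\im d\subset\calZ=\ker d$ do not depend on $\sigma$. By hypothesis $\calB$ is closed and of finite codimension in $\calZ$. The $g_\sigma$-orthogonal projection onto a fixed closed subspace, with inclusion $j$, is $j(j^*A_\sigma j)^{-1}j^*A_\sigma$. So the projections $\Pi^\calB_\sigma$ and $\Pi^\calZ_\sigma$ are smooth in norm.

Let $K_\sigma$ send an exact form to its primitive of least $g_\sigma$-norm, and vanish on the $g_\sigma$-orthogonal complement of $\calB$. For the metric $g$ this operator is $K=D^{-1}\Pi^\calB\in\calS_p$. In general
\begin{equation}\label{K}
K_\sigma=(1-\Pi^\calZ_\sigma)\,K\,\Pi^\calB_\sigma,\qquad \Delta_\sigma^{-1}=K_\sigma^*K_\sigma+K_\sigma K_\sigma^*,
\end{equation}
where $K_\sigma^*$ is the $g_\sigma$-adjoint, that is, the $g$-adjoint conjugated by $A_\sigma$. These operators are therefore smooth in $\calS_p$. So is $P_\sigma=\Pi_\sigma^\calZ-\Pi_\sigma^\calB$, because $P_\sigma=P_\sigma PP_\sigma$ and $P$ has finite rank. Finally, $(1+\Delta_\sigma)^{-1}=P_\sigma+\Delta_\sigma^{-1}(1+\Delta_\sigma^{-1})^{-1}$.
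\end{proof}

The next statement is known in greater generality \cite{AC}.

\begin{cor}\label{summable}
All three Laplacians are summable for $(X,G_{r,w})$, and for any edge metric on $M$.
\end{cor}

\begin{proof}
For $X$, use Lemmas \ref{weyl} and \ref{hilbert} and the inclusion $\calD_{\Fr}\subset\calD_{\rel}$. For $M$, take a fine partition of unity whose members near the edge depend only on $x$ and $y$. By (G2), it writes $\calD\to L^2$ as a finite sum of maps factoring through the corresponding inclusions for $X$, plus an interior term as in Lemma \ref{weyl}.
\end{proof}

\subsection{The Friedrichs extension}
Here the domain may move with the metric. The motion comes from a finite-dimensional kernel on the fibre, which we straighten by the usual device of perturbation theory \cite{Ka}. This is the only place where isospectrality is used.

\begin{lemma}\label{fried}
Let $g$ be asymptotically admissible, and let $\Delta_{r,w}$ be the Friedrichs Laplacian of $G_{r,w}$. Then $(1+\Delta_{r,w})^{-1}$ is smooth in $(r,w)$ near each point $(0,w_0)$, with values in some $\calS_p$.
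\end{lemma}

\begin{proof}
Let $\calV$ be the space $\calD_{\Fr}$ of the product metric $G_{0,w_0}$. Its norm controls the $H^1$ norm on compact subsets of $X$. We work at the end $x=0$, the other end being treated in the same way.

Let $Q_y$ be the operator in \eqref{cone} for $\kappa_y$, acting trivially on the factor $\Lambda^*\R^b$, and put
\[
L=\del_x+\frac{f-1}{2x},\qquad S_y=Q_y+\frac12 .
\]
By isospectrality $\dim\ker S_y$ is constant. So the orthogonal projections $\Pi_y$ onto these kernels form a smooth family of smoothing operators on $F$. Write $S,\Pi$ for $S_{w_0},\Pi_{w_0}$.

\emph{The norm of $\calV$.} For $v\in C_c^\infty$ supported in $x\le1$,
\begin{equation}\label{split}
\|D_\Sigma v\|^2=\|Lv+x^{-1}Sv\|^2=\|Lv\|^2+\|x^{-1}Sv\|^2 .
\end{equation}
Indeed, with $\tilde v=x^{(f-1)/2}v$ the cross term is $\int\del_x\langle\tilde v,S\tilde v\rangle\,dx=0$. Ellipticity gives $\|(1-\Pi)v\|_{H^1(F)}\le C\|Sv\|_{L^2(F)}$. Together with Lemma \ref{prod}, this shows that $\|v\|_\calV$ controls the $L^2$ norms over $\{x<\frac12\}$ of
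\begin{equation}\label{list}
Lv,\qquad x^{-1}(1-\Pi)v,\qquad x^{-1}\del_z(1-\Pi)v,\qquad x\del_xv,\qquad\del_uv,\qquad\del_zv .
\end{equation}

\emph{The operator.} Call an operator \emph{tangential} if it is a combination of $x\del_x,\del_u,\del_z,1$ with coefficients smooth in $(x,u,z,r,w)$ up to $x=0$. We claim that for $x<1$,
\begin{equation}\label{Drw}
D_{r,w}=\gamma\,(L+x^{-1}S_y)+\text{tangential},\qquad y=w+r\eta(u).
\end{equation}
Indeed, $D_{r,w}=d_\Sigma+d_\T+A^{-1}(\delta_\Sigma+\delta_\T)A$, where $A$ compares $G_{r,w}$ with $G_{0,w_0}$. The torus terms are tangential. Since $x\delta_\Sigma$ is tangential, replacing $A$ by $A_0=A|_{x=0}$ makes a tangential error. Now $A_0$ is the tensor product of the map comparing $\kappa_y$ with $\kappa_{w_0}$ and a matrix on $\Lambda^*\R^b$ independent of $x,z$. So $A_0^{-1}\delta_\Sigma A_0$ is the codifferential of the cone over $(F,\kappa_y)$, and \eqref{cone} gives \eqref{Drw}.

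\emph{Straightening the kernel.} With $y$ as in \eqref{Drw}, put
\[
W=1+\chi(x)(\Pi_y-\Pi)\Pi,
\]
adding the analogous term at the other end. For $(r,w)$ near $(0,w_0)$, this is the identity plus a small smoothing operator on each fibre, so it is a bijection of $C_c^\infty(X)$. For $x<\frac12$ we have
\[
LW=WL,\qquad S_yW=S_y(1-\Pi).
\]
By \eqref{list} and \eqref{Drw}, the operators
\[
\calJ=(W,\,D_{r,w}W):\calV\longrightarrow L^2\oplus L^2
\]
are therefore bounded and smooth in $(r,w)$. At $(0,w_0)$ the map $\calJ$ is an isometry, so nearby it is bounded below. Its range is then the closure of $\calJ(C_c^\infty)$, which is the graph of $(D_{r,w})_{\min}$. The definition of $\Delta_{r,w}$ by its quadratic form now gives
\[
(1+\Delta_{r,w})^{-1}=W(\calJ^*\calJ)^{-1}W^* .
\]
Here $W$ is regarded as a map $\calV\to L^2$, and adjoints use the inner product of $G_{r,w}$ on $L^2$. This map $W$ is smooth in $\calS_p$ by Lemma \ref{weyl}, and the other factors are smooth in norm.
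\end{proof}

\subsection{Smoothness of the trace}

\begin{prop}\label{smooth}
For the families $\Delta_\sigma$ of Lemmas \ref{hilbert} and \ref{fried}, the operator $\Phi(\tau\sqrt{\Delta_\sigma})$ is smooth in $\sigma$ and $\tau>0$ with respect to the trace norm.
\end{prop}

\begin{proof}
Let $R_\sigma=(1+\Delta_\sigma)^{-1}$ and take an integer $n\ge p$, so that $R_\sigma^n$ is smooth in trace norm. Since $\Phi$ is even, entire and Schwartz, the function $\Psi_\tau(t)=t^{-n}\Phi(\tau\sqrt{1/t-1})$ on $(0,1]$ extends to an element of $C_c^\infty(-1,2)$ depending smoothly on $\tau$. Then
\[
\Phi(\tau\sqrt{\Delta_\sigma})=R_\sigma^n\cdot\frac1{2\pi}\int\widehat\Psi_\tau(\xi)\,e^{i\xi R_\sigma}\,d\xi .
\]
The operator $e^{i\xi R_\sigma}$ is unitary for $g_\sigma$. By Duhamel's formula its $\sigma$-derivatives of order $j$ have norm $O((1+|\xi|)^j)$, locally uniformly in $\sigma$. So the integral is smooth in operator norm.
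\end{proof}

\section{Trace asymptotics}\label{traces}

We now magnify twice, first at interior points and then at the edge. In each dimension $n$, let $\psi\in C_c^\infty(\R^n)$ be even, supported in the unit ball, and of integral one. Then for $r>0$,
\begin{equation}\label{pou}
1=r^{-n}\int\psi\Big(\frac{y-w}r\Big)\,dw .
\end{equation}

\subsection{The interior}

\begin{prop}\label{interior}
Let $g$ be a metric on an $m$-manifold with summable Laplacian, and let $\alpha$ be a smooth degree-preserving endomorphism with compact support. For small $\e>0$, the function $\e^m\Theta_g(\e,\alpha)$ is the restriction of a smooth even function of $\e$. If $g$ and $\alpha$ depend smoothly on parameters in a compact set, and the supports stay in a compact set, this function is jointly smooth.
\end{prop}

\begin{proof}
We may assume that $\alpha$ is supported in a chart with coordinates $y\in\R^m$, where $g$ and $\alpha$ have matrices $\bg(y)$ and $\ba(y)$. Repeat \S\ref{resc} without the variables $x,z$: on a large torus $\T^m$ put $G_{\e,w}=\bg(w+\e\eta(u))$ and $\alpha_{\e,w}=\ba(w+\e\eta(u))$. By \eqref{pou}, \eqref{scale} and Lemma \ref{local},
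\[
\e^m\Theta_g(\e,\alpha)=\int\Theta_{G_{\e,w}}(1,\psi\,\alpha_{\e,w})\,dw ,
\]
where $w$ runs over a compact neighbourhood of the support. The three extensions agree on $\T^m$, so by Proposition \ref{smooth} the right side is smooth through $\e=0$, jointly with any parameters. It is even because $u\mapsto-u$ exchanges the data for $\e$ and $-\e$.
\end{proof}

\subsection{The edge}\label{edgepart}
We shall use one consequence of Taylor's formula. If $h$ is smooth on $[0,a]$, then $\int_0^at^{s-1}h(t)\,dt$ continues meromorphically, with at most simple poles at $s=-j$, $j=0,1,\dots$, of residue $h^{(j)}(0)/j!$. The continuation preserves smooth or holomorphic dependence on parameters.

\begin{proof}[Proof of Theorem \ref{zeta}]
The function $c(s)=\int_0^\infty\e^{s-1}\Phi(\e)\,d\e$ is meromorphic, and $c(s)=1/s+O(1)$ at $0$. For $\re s\gg0$, summing over the eigenvalues gives
\begin{equation}\label{mellin}
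c(s)\,\zeta(s/2,\alpha)=\int_0^\infty\e^{s-1}\big(\Theta_g(\e,\alpha)-\Tr(\alpha P)\big)\,d\e .
\end{equation}
For all large $n$ the bracket is $O(\e^{-2n}\Tr\Delta^{-n})$, so the integral over $\e\ge r_0$ is entire for any $r_0>0$. It therefore suffices to show that
\[
I(s,\alpha)=\int_0^{r_0}\e^{s-1}\Theta_g(\e,\alpha)\,d\e
\]
continues meromorphically with at most a simple pole at $0$, and with no pole there under either additional hypothesis. By \eqref{mellin}, its residue at $0$ is $\zeta(0,\alpha)+\Tr(\alpha P)$.

For a compactly supported weight, Proposition \ref{interior} shows that $I$ has poles only at $m,m-2,\dots$. These miss $0$, since $m$ is odd. A partition of unity on $B$ preserves both additional hypotheses. So it remains to treat $\chi(x/r_0)\alpha$, where $\alpha$ is supported over the interior of a compact set $\calW\subset O$ as in \S\ref{resc}, and $r_0$ is as small as we please.

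Put $\chi_1(x)=-x\chi'(x)$. For $0<\e\le r_0$,
\[
\chi(x/r_0)=\chi(x/\e)+\int_\e^{r_0}\chi_1(x/r)\,\frac{dr}r .
\]
Localize each term in $y$ by \eqref{pou}, at the scale $\e$ or $r$ respectively, and magnify by that scale. Each piece is then supported in $\calK$. So \eqref{scale}, (G2) and Lemma \ref{local} give the exact formula
\begin{equation}\label{exact}
\Theta_g\big(\e,\chi(x/r_0)\alpha\big)=\e^{-b}\,U(\e)+\int_\e^{r_0}r^{-b}\,V(r,\e/r)\,\frac{dr}r ,
\end{equation}
where, for $|r|\le r_0$ and $0<\tau\le1$,
\[
U(r)=\int_\calW\Theta_{G_{r,w}}\big(1,\chi(x)\psi(u)\alpha_{r,w}\big)\,dw,\qquad
V(r,\tau)=\int_\calW\Theta_{G_{r,w}}\big(\tau,\chi_1(x)\psi(u)\alpha_{r,w}\big)\,dw .
\]
Both functions are smooth, by (G1) and Proposition \ref{smooth}. Moreover $\chi_1\psi$ has compact support in $X$. By Proposition \ref{interior}, $\tau^mV(r,\tau)$ is therefore smooth up to $\tau=0$, with only even powers of $\tau$ in its Taylor series there.

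Insert \eqref{exact} in $I$ and substitute $\e=r\tau$ in the double integral. This yields
\begin{equation}\label{key}
I\big(s,\chi(x/r_0)\alpha\big)=\int_0^{r_0}r^{s-b-1}Z(r,s)\,dr,\qquad
Z(r,s)=U(r)+\int_0^1\tau^{s-1}V(r,\tau)\,d\tau .
\end{equation}
The function $Z$ is smooth in $r\in[-r_0,r_0]$ and meromorphic in $s$, with poles only at $m,m-2,\dots$. In particular it is holomorphic at $s=0$. Hence \eqref{key} continues meromorphically, with at most a simple pole at $0$, of residue
\[
\frac1{b!}\,\del_r^bZ(0,0).
\]
If $\alpha=O(x^{b+1})$, then $\alpha_{r,w}$, and hence $Z$, is divisible by $r^{b+1}$, and the residue vanishes. If $g$ and $\alpha$ are even, then $Z$ is even in $r$ by (G3), and the residue vanishes for odd $b$.

In the relative and absolute cases, $\mu$ may be included among the parameters in Lemma \ref{hilbert} and Propositions \ref{smooth} and \ref{interior}. Then $U$, $\tau^mV$ and the interior terms are jointly smooth, and $\Tr\Delta_\mu^{-n}$ is bounded. This proves the last assertion.
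\end{proof}

\subsection{Non-integer powers}
The introduction of \cite{MV} also mentions polyhomogeneous perturbations of $g_0$. This affects only the existence statement, since even and strongly asymptotically admissible metrics are smooth by definition. Our proof of existence extends as follows to expansions in arbitrary powers $x^{\beta}$ with $\re\beta>0$.

For any $n$ we can write $\bg=\bg'+\re\sum_ix^{\beta_i}\bg_i(y)$, with a finite sum and $\bg'$ of class $C^n$ up to $x=0$. In \eqref{G}, replace $(r\rho)^{\beta_i}$ by $\sigma_i\rho^{\beta_i}$, and treat the $\sigma_i\in\mathbb C$ as further small parameters. Lemma \ref{hilbert} applies as before, with finitely many derivatives. The error in \eqref{Drw} acquires bounded multiples of $x^{\beta}\del_x$, $x^{\beta-1}\del_z$ and $x^{\beta-1}$, for some real $\beta>0$. These are bounded on $\calV$ by \eqref{list} and Hardy's inequality $\beta\|x^{\beta-1}v\|\le\|x^\beta Lv\|$, so Lemma \ref{fried} applies too.

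Thus $Z(r,s)$ is a function of $(r,r^{\beta_1},r^{\beta_2},\dots)$ with as many derivatives as we wish, on any given half-plane $\re s>-C$ away from $m,m-2,\dots$. Taylor's formula expands it in pure powers of $r$, and \eqref{key} again has at most a simple pole at $0$.

We make no claim for metrics containing $\log x$. The construction in \cite{MV}, which yields a smooth expansion at the front face, does not treat them either.

\section{The variation of the Ray--Singer metric}\label{anomaly}

The computation of Ray and Singer can be carried out with the bounded operators \eqref{K}, so that no question of domains arises.

\begin{proof}[Proof of Theorem \ref{var}]
We drop the subscript $\mu$. Let $e_k(s)$ be the zeta function of $\Delta$ on exact $k$-forms. Then $\zeta_k=e_k+e_{k+1}$, so
\[
2\zeta_{\AT}(s)=\sum_k(-1)^ke_k(s)=\Str\,(K^*K)^s .
\]
By Corollary \ref{summable} and \eqref{K}, $K$ is smooth in $\mu$ with values in $\calS_p$. Since the adjoint is taken in the varying inner product,
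\[
\frac d{d\mu}(K^*K)=K^*\dot K+(\dot K)^*K-\alpha K^*K+K^*\alpha K .
\]
For exact $v$ we have $dKv=v$ for every $\mu$. So $\dot Kv$ is closed, and $K^*\dot Kv=0$. As $K^*K$ takes values in exact forms, $K^*\dot K\,K^*K$ and its adjoint vanish. For large integers $n$, using that $K$ has odd degree, we obtain
\[
\frac d{d\mu}\Str\,(K^*K)^n=-n\Str\big(\alpha(K^*K)^n\big)-n\Str\big(\alpha(KK^*)^n\big)=-n\Str(\alpha\Delta^{-n}).
\]
This proves the theorem for $s=n$. In a right half-plane both sides of the asserted identity are holomorphic and $O(|s|C^{\re s})$ for some $C$. Their difference, divided by $sC^s$, is bounded and vanishes at all large integers. These zeros violate the Blaschke condition, so the difference is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Theorem \ref{zeta}, with $\alpha$ the projection onto $k$-forms.

For b), the Friedrichs assertion is a special case of the relative one. By case i), we may assume in case ii) that $g$ and $g'$ are even. Consider the edge metrics $g_\mu=(1-\mu)g+\mu g'$. The weight $\alpha_\mu$ is a natural pointwise function of $g_\mu$ and $g'-g$, linear in the latter. So it is $O(x^{b+1})$ in case i), and even in case ii).

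Apply Theorem \ref{zeta} to $\alpha_\mu$ in each degree. It allows us to continue the identity of Theorem \ref{var} to $s=0$ under the integral sign. Differentiating there gives
\[
\log T(M,g')-\log T(M,g)=\frac12\int_0^1\Str(\alpha_\mu P_\mu)\,d\mu .
\]
For a closed form $v$ the derivative $\dot P_\mu v$ is exact, hence orthogonal to harmonic forms. So for closed $v,v'$,
\[
\frac d{d\mu}\langle P_\mu v,P_\mu v'\rangle_\mu=\langle\alpha_\mu P_\mu v,P_\mu v'\rangle_\mu .
\]
On the determinant line this means $\frac d{d\mu}\log\|\cdot\|_{L^2}=-\frac12\Str(\alpha_\mu P_\mu)$. The two variations cancel.
\end{proof}

\begin{remark}\label{commute}
For the Friedrichs extension, the relation $de^{-t\Delta}=e^{-t\Delta}d$ holds on $C_c^\infty$ if and only if $D$ is essentially self-adjoint. Sufficiency is clear, since then $\Delta=\Delta_{\rel}$. Conversely, taking adjoints gives the same relation for $\delta$, and hence for $D_{\min}$ on its domain. So $D_{\min}$ preserves the finite-dimensional eigenspaces of $\Delta$. It is then a closed symmetric operator with an orthonormal basis of eigenvectors, and is therefore self-adjoint.
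\end{remark}

\section*{Appendix: A counterexample for the Friedrichs extension}

We prove Theorem \ref{counter}. Let $\Sigma=S^2\setminus\{p\}$ carry a metric $g_\Sigma$ equal near $p$ to $dx^2+4x^2d\vartheta^2$, where $\vartheta\in\R/2\pi\Z$. This is a flat cone of angle $4\pi$, with conformal coordinate $x^{1/2}e^{i\vartheta}$.

\subsection*{The surface}
On functions $d_{\min}=d_{\max}$, by truncation and logarithmic cutoffs at $p$. So $\calD_{\Fr}=\calD_{\rel}$ in degree $0$ and, by the Hodge star, in degree $2$. The $(1,0)$-part of a real, closed and coclosed $L^2$ one-form is holomorphic and extends across $p$, so it vanishes. Hence both Laplacians have kernel spanned by $1$ and the area form. Since $d_{\min}$ pairs the nonzero eigenspaces of $\Delta_{\rel}$, we have $\Str e^{-t\Delta_{\rel}}=2$.

In degree $1$ the domains differ. For small $\e$, let $v=d\big(\chi(x/\e)\,x^{1/2}\cos\vartheta\big)$. Then $v\in\im d_{\min}$ and $\delta v\in C_c^\infty$, so $v\in\calD_{\rel}$. Near $p$ the function $|\nabla v|$ is a nonzero multiple of $x^{-3/2}$, which is not in $L^2$. But the curvature is bounded, so Bochner's formula shows that every element of $\calD_{\Fr}$ has covariant derivative in $L^2$. Thus $v\notin\calD_{\Fr}$.

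By min-max, each Friedrichs eigenvalue on one-forms is at least the corresponding relative one. If they were all equal, the Friedrichs eigenforms would successively minimize the relative Rayleigh quotient, and the two operators and their form domains would coincide. Therefore
\[
\Str e^{-t\Delta_{\Fr}}=2+H(t),\qquad H(t)>0\quad\text{for all }t>0 .
\]
Only positive eigenvalues enter $H$, so $H(t)\le Ct^{-n}$ on $(0,\infty)$ for some $n\ge1$.

\subsection*{The product}
For $c\ge1$, give $M=\Sigma\times\R/\Z$ the metric $g_c=c^{-2}g_\Sigma+dy^2$, and use the Friedrichs extension. The scalar heat trace of the circle is
\[
\theta(t)=(4\pi t)^{-1/2}+\theta_1(t),\qquad\theta_1(t)=(4\pi t)^{-1/2}\sum_{j\ne0}e^{-j^2/4t}.
\]
The function $\theta_1$ is positive and bounded, and vanishes to infinite order at $0$. Separating variables by Lemma \ref{prod}, we find
\[
\sum_k(-1)^kk\Tr e^{-t\Delta_k}=-2\theta(t)-(4\pi t)^{-1/2}H(c^2t)-\theta_1(t)H(c^2t).
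\]
The first term contributes a constant to $\log T$. The second contributes $c^{1-2s}$ times a fixed function of $s$ to $\zeta_{\AT}$. That function is holomorphic at $0$, by Theorem \ref{main} a) for $c=1$, since the other two contributions are. Hence
\[
2\log T(M,g_c)=C_0+C_1c+C_2\,c\log c-\int_0^\infty\theta_1(t)H(c^2t)\,\frac{dt}t .
\]
The integral is strictly positive and is $O(c^{-2n})$ as $c\to\infty$. If $T$ were constant, we would get $C_1=C_2=0$, and then the integral would vanish. So $T(M,g_{c_1})\ne T(M,g_1)$ for some $c_1>1$.

The harmonic forms are spanned by $1,\ dy,\ \omega,\ \omega\wedge dy$, where $\omega$ is the area form normalized to have integral one. They represent the standard basis of $H^*(S^2\times S^1)$. Since $\|1\|=\|dy\|$ and $\|\omega\|=\|\omega\wedge dy\|$, the corresponding generator of the determinant line has $L^2$ norm one for every $c$. Its Ray--Singer norm is $T(M,g_c)$, which is not constant.

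Finally, take a vector field on $\Sigma$ equal to $x\del_x$ near $p$, and pull back $g_c$ by its flow at time $\log c$. This changes neither the torsion nor the norm of the generator. Near $p$ the flow is $x\mapsto cx$. So for $1\le c\le c_1$ the resulting metrics all equal $dx^2+4x^2d\vartheta^2+dy^2$ on a fixed neighbourhood of the edge. This proves Theorem \ref{counter}. Here $m=3$ and $b=1$, so the family satisfies the hypotheses of both invariance assertions in \cite[Theorem 1.1]{MV}. \qed

\end{document}
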